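\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\HP}{\mathcal{H}_\Phi}
\newcommand{\AP}{\mathcal{A}_\Phi}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic algebras and test collections]{A short proof of the
  generation theorem for analytic algebras and test collections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46J15; Secondary 30H50, 46J30}

\begin{abstract}
  Dritschel, Est\'evez and Yakubovich gave conditions on analytic maps
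  $\varphi_1,\dots,\varphi_n:\Omega\to\D$ under which every function
  in $H^\infty(\Omega)$ is a finite sum of products of functions
  $g\circ\varphi_k$, $g\in H^\infty(\D)$. We give a short proof of
  their theorem, based on a Cauchy integral with a square root weight,
  taken over arcs inside $\Omega$, and on the existence of a common
  eigenvector for commuting matrices. It uses no theorem on separation
  of singularities and no classification of subalgebras. It also
  yields their theorem on extension to the Agler algebra, and shows
  that their H\"older, continuation and sector hypotheses can be
  dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

The subject of this paper is a theorem of Dritschel, Est\'evez and
Yakubovich~\cite{DEY} on the generation of algebras of analytic
functions, together with its consequences for bounded extension from
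curves in the polydisk.

Let $\Omega\subset\C$ be a bounded domain, and let $A(\cO)$ be the
algebra of functions analytic in $\Omega$ and continuous in $\cO$.
Consider a map $\Phi=(\varphi_1,\dots,\varphi_n)$ with
$\varphi_k\in A(\cO)$ and $\Phi(\Omega)\subset\D^n$, and put
\[
  \HP=\bigg\{\sum_{j=1}^l\prod_{k=1}^n g_{j,k}\circ\varphi_k :
  l\ge1,\ g_{j,k}\in H^\infty(\D)\bigg\}.
\]
Define $\AP$ in the same way, with $g_{j,k}\in A(\overline\D)$. These
are subalgebras of $H^\infty(\Omega)$ and $A(\cO)$ respectively. No
closure is taken in either definition.

\begin{definition}
  Suppose that $\partial\Omega$ consists of finitely many disjoint
  piecewise $C^1$ Jordan curves, with interior angles in $(0,\pi]$. We
  call $\Phi$ \emph{$C^1$-admissible} if there are sets
  $J_1,\dots,J_n$, each a finite union of closed subarcs of
  $\partial\Omega$, such that
  \begin{enumerate}[(i)]
  \item $J_1\cup\dots\cup J_n=\partial\Omega$;
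  \item $|\varphi_k|=1$ on $J_k$;
  \item $\varphi_k(z)\ne\varphi_k(\zeta)$ whenever $\zeta\in J_k$ and
    $z\in\cO\setminus\{\zeta\}$;
  \item $\varphi_k'$ has a finite nonzero limit, from within $\Omega$,
    at every point of $J_k$.
  \end{enumerate}
\end{definition}

Every map which is admissible in the sense of~\cite{DEY} is
$C^1$-admissible. Indeed, (i) and (ii) are conditions (a) and (b)
there, (iii) is condition (f) combined with $|\varphi_k|<1$ in
$\Omega$, and (iv) follows from (c) and (e). Admissibility requires in
addition that the arcs be analytic, and that each $\varphi_k$ continue,
with H\"older derivative, to a larger open set containing suitably
overlapping sectors at the endpoints of $J_k$. We need none of this.

The main theorem is the following. For admissible maps it
is~\cite[Theorem~1.1]{DEY}.

\begin{theorem}\label{main}
  Let $\Phi$ be $C^1$-admissible and injective, and suppose that
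  $\Phi'$ has no zeros in $\Omega$. Then $\HP=H^\infty(\Omega)$ and
  $\AP=A(\cO)$.
\end{theorem}

The same method identifies the two algebras when $\Phi$ glues points
or has critical points. Put $\V=\Phi(\Omega)$ and $\Phi^*f=f\circ\Phi$.
A function on $\V$ is called analytic if near each point of $\V$ it is
the restriction of an analytic function of $n$ variables. The bounded
ones form the algebra $H^\infty(\V)$, and those continuous on
$\overline\V=\Phi(\cO)$ form $A(\overline\V)$. The Agler algebra
$\SA(\D^n)$ consists of the analytic functions $F$ on $\D^n$ with
finite norm $\sup\|F(T_1,\dots,T_n)\|$, where $T_1,\dots,T_n$ run over
commuting Hilbert space contractions with spectra in $\D$. The next two
results contain Theorems~1.3 and~1.4 of~\cite{DEY}.

\begin{theorem}\label{curve}
  For every $C^1$-admissible map, $\HP=\Phi^*H^\infty(\V)$ and
  $\AP=\Phi^*A(\overline\V)$.
\end{theorem}

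\begin{theorem}\label{extension}
  For every $C^1$-admissible map there is a bounded linear operator
  $\mathcal E:H^\infty(\V)\to\SA(\D^n)$ with $(\mathcal Ef)|\V=f$.
  There is also such an operator from $A(\overline\V)$ into
  $\SA(\D^n)\cap A(\overline\D^n)$.
\end{theorem}

As in~\cite{DEY}, everything rests on a decomposition modulo a compact
operator. For admissible maps it is~\cite[Theorem~1.5]{DEY}. We prove
it from scratch.

\begin{theorem}\label{compact}
  Let $\Phi$ be $C^1$-admissible. There are bounded linear operators
  $F_k:H^\infty(\Omega)\to H^\infty(\D)$, taking $A(\cO)$ into
  $A(\overline\D)$, for which
  \[
    Kf=f-\sum_{k=1}^nF_k(f)\circ\varphi_k
  \]
  defines a compact operator from $H^\infty(\Omega)$ into $A(\cO)$.
\end{theorem}

\subsection{A short review of earlier work}

Bounded separation of singularities was used by
Polyakov~\cite{Polyakov} to extend functions from curves in the
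polydisk. It was studied systematically by Havin and
Nersessian~\cite{HN} and by Havin, Nersessian and
Ortega-Cerd\`a~\cite{HNO}. The only earlier proof known to us of
Theorem~\ref{main} for general admissible maps is the one
in~\cite{DEY}. Applications to complete $K$-spectral sets are given
in~\cite{DEY2}.

That proof has an analytic part and an algebraic part. In the first,
Cauchy integrals over the boundary arcs are corrected by integrals over
rotated arcs outside $\Omega$, with the help of a partition of unity.
Boundedness comes from the Havin--Nersessian theorem and a
Phragm\'en--Lindel\"of argument. Compactness comes from estimates for
weakly singular kernels, and continuity from the H\"older theory of
Cauchy integrals. Here we integrate instead the kernel
\[
  \frac{\sqrt w}{\sqrt t\,(t-w)}
\]
over a ray, which corresponds to an arc \emph{inside} $\Omega$. No
corrections are needed, and the single estimate~\eqref{basic} underlies
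boundedness, continuity and compactness. Boundary values of $H^\infty$
functions never appear.

The algebraic part of~\cite{DEY} uses Gorin's results on subalgebras of
finite codimension~\cite{Gorin}, and examines the characters and point
derivations of $H^\infty(\Omega)$ lying over $\partial\Omega$. For
Theorem~\ref{curve} it also uses Gamelin's structure
theory~\cite{Gamelin68} and a study of glued subalgebras. We replace
all of this by linear algebra in the annihilator of $\AP$.

Several ideas are borrowed. From~\cite{DEY} we take the formulation of
Theorem~\ref{compact}, the idea of comparing a kernel in the variable
$\varphi_k$ with one in the variable $z$, the passage to finite
codimension by Fredholm theory, and the deduction of
Theorem~\ref{extension}. The square root weight is classical in
boundary value problems on open arcs~\cite{Musk}, and the same kernel
is integrated over rays in the functional calculus of sectorial
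operators~\cite{KW}. Integration over interior arcs ending at corners
occurs in the work of Badea, Beckermann and Crouzeix~\cite{BBC}.
Letting multiplication operators act on a finite dimensional quotient
is a familiar device in the study of invariant subspaces of finite
codimension; compare~\cite{AC,AB}.

\subsection{Organization of the paper}

In Section~\ref{sec-main} we deduce Theorem~\ref{main} from
Theorem~\ref{compact}. Section~\ref{sec-lemmas} contains two lemmas,
from which Theorem~\ref{compact} is obtained in
Section~\ref{sec-compact}. This completes the proof of the main
theorem. Theorems~\ref{curve} and~\ref{extension} are proved in
Section~\ref{sec-more}. Throughout, $\Phi$ is $C^1$-admissible and
$A=A(\cO)$.

\section{The proof of Theorem~\ref{main} (assuming
  Theorem~\ref{compact})}\label{sec-main}

We use two textbook facts. The first is that if $K$ is a compact
operator on a Banach space, then $I-K$ has finite dimensional kernel
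and closed range of finite codimension. The second is that every
character of $A$ is evaluation at a point of $\cO$ (Arens' theorem;
see~\cite[Chapter~II]{Gamelin}). Thus functions in $A$ with no common
zero in $\cO$ generate the unit ideal.

By Theorem~\ref{compact}, $\AP$ contains $(I-K)A$. Hence $\AP$ is
closed and has finite codimension in $A$, and its annihilator
\[
  N=\{\lambda\in A^*:\lambda|\AP=0\}
\]
is finite dimensional. Since $\varphi_k\AP\subset\AP$, the formula
\[
  (T_k\lambda)(g)=\lambda(\varphi_kg),\qquad g\in A,
\]
defines commuting operators $T_1,\dots,T_n$ on $N$.

For $w\in\C^n$ and an integer $s\ge1$, let $\I(w,s)$ be the closed
ideal of $A$ generated by $(\varphi_k-w_k)^s$, $k=1,\dots,n$. Only the
case $s=1$ is needed for Theorem~\ref{main}.

\begin{lemma}\label{ideals}
  Let $Z=\{z\in\cO:\Phi(z)=w\}$.
  \begin{enumerate}[\upshape(1)]
  \item If $Z$ contains a point $a\in\partial\Omega$, then $\I(w,s)$
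    contains every $g\in A$ with $g(a)=0$.
  \item If $Z\subset\Omega$, then $Z$ is finite (possibly empty), and
    $\I(w,s)$ contains every $g\in A$ which vanishes at each $a\in Z$
    to order at least $\nu(a)=s\min_k\ord_a(\varphi_k-w_k)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Choose $k$ with $a\in J_k$ and put
  $q=(1+\overline{w}_k\varphi_k)/2$. By (ii) and (iii), $q(a)=1$ and
  $|q|<1$ elsewhere in $\cO$. The functions $(1-q^l)^sg$ are multiples
  of $(\varphi_k-w_k)^s$, and they tend to $g$ uniformly as
  $l\to\infty$.

  (2) The set $Z$ is compact in $\Omega$ and $\Phi$ is not constant, so
  $Z$ is finite. Put $Q(z)=\prod_{a\in Z}(z-a)^{\nu(a)}$. The functions
  $(\varphi_k-w_k)^s/Q$ belong to $A$ and have no common zero in $\cO$.
  Hence $Q\in\I(w,s)$, while $g\in QA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Suppose that $N\ne0$. Then $T_1,\dots,T_n$ have a common eigenvector
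  $\lambda\ne0$, say $T_k\lambda=w_k\lambda$. This means that $\lambda$
  vanishes on $\I(w,1)$. It also vanishes on the constants, which lie
  in $\AP$. By the hypotheses on $\Phi$, the set $Z$ is empty, or is a
  boundary point, or is a point $a\in\Omega$ with $\nu(a)=1$. In each
  case Lemma~\ref{ideals} gives $A=\I(w,1)+\C$. So $\lambda=0$, a
  contradiction.

  Thus $N=0$, and $\AP=A$ because $\AP$ is closed. Finally, if
  $f\in H^\infty(\Omega)$, then $f-Kf\in\HP$ and
  $Kf\in A=\AP\subset\HP$, so $f\in\HP$.
\end{proof}

\section{Two lemmas about sectors}\label{sec-lemmas}

Let $\Pi$ be the upper half-plane. Closures of subsets of $\Pi$ are
taken in the Riemann sphere. On $\overline\Pi\setminus\{0,\infty\}$ we
use the argument with values in $[0,\pi]$ and the corresponding square
root. Let $R_\beta$ be the ray $\{\arg t=\beta\}$, oriented from $0$ to
$\infty$. For $0<\delta<\pi/3$ put
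\[
  S=\{t:0<\arg t<3\delta\},\qquad
  p(t,w)=\frac{\sqrt w}{\sqrt t\,(t-w)},
\]
with $p(t,0)=p(t,\infty)=0$. If $t\in R_\beta$ and
$|\arg w-\beta|\ge\delta/2$, then $|t-w|\ge(|t|+|w|)\sin(\delta/4)$.
For such $w$, the substitution $|t|=x|w|$ gives
\begin{equation}\label{basic}
  \int_{R_\beta}|p(t,w)|\,|dt|
  \le\frac1{\sin(\delta/4)}\int_0^\infty\frac{dx}{\sqrt x\,(1+x)}
  =:C_\delta<\infty .
\end{equation}

\begin{lemma}\label{halfplane}
  For $h\in H^\infty(S)$ and $w\in\Pi$, the expression
  \begin{equation}\label{defP}
    Ph(w)=\frac1{2\pi i}\int_{R_\beta}p(t,w)h(t)\,dt+
    \begin{cases}h(w),&\arg w<\beta,\\ 0,&\arg w>\beta,\end{cases}
  \end{equation}
  does not depend on $\beta\in(0,3\delta)\setminus\{\arg w\}$. It
  defines a bounded operator $P:H^\infty(S)\to H^\infty(\Pi)$. If $h$
  extends continuously to $\overline S$, then $Ph$ extends continuously
  to $\overline\Pi$.
\end{lemma}

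\begin{proof}
  As a function of $t$, the kernel has residue $1$ at $w$, is
  $O(|t|^{-1/2})$ at $0$ and is $O(|t|^{-3/2})$ at $\infty$. The
  residue theorem therefore gives the independence of $\beta$, and it
  follows that $Ph$ is analytic in $\Pi$. For each $w$, one of the
  values $\beta=\delta,2\delta$ satisfies $|\arg w-\beta|\ge\delta/2$.
  So $\|P\|\le1+C_\delta$ by~\eqref{basic}.

  Let $h$ be continuous on $\overline S$. Then~\eqref{defP} extends
  $Ph$ continuously to $\overline\Pi\setminus\{0,\infty\}$. The
  analytic function $P1$ is invariant under dilations, and so is
  constant. To show that $Ph$ has a limit at $0$, we may therefore
  assume that $h(0)=0$. With $\beta$ chosen as above, the integral
  in~\eqref{defP} is at most a constant times
  \[
    \int_0^\infty\frac{|h(x|w|e^{i\beta})|}{\sqrt x\,(1+x)}\,dx .
  \]
  By dominated convergence, $Ph(w)\to0$ as $w\to0$. The same argument,
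  with $h(\infty)=0$, applies at $\infty$.
\end{proof}

Now let $\gamma\subset J_k$ be a closed arc with distinct endpoints. By
(ii) and (iii), $\varphi_k$ maps $\gamma$ homeomorphically onto a
proper closed arc of the unit circle. Choose a M\"obius map $M$ of $\D$
onto $\Pi$ which takes this arc onto $[0,\infty]$, and put
\[
  u=M\circ\varphi_k:\cO\to\overline\Pi .
\]
Name the endpoints of $\gamma$ so that $u(a)=0$ and $u(b)=\infty$. By
(iv), $u'$ has a finite limit $u'(a)\ne0$ at $a$. Since $\Omega$ is a
Lipschitz domain, points $\zeta,z\in\cO$ can be joined through $\Omega$
by a path of length $O(|\zeta-z|)$. Integrating $u'$ along it, we get
\begin{equation}\label{conformal}
  \frac{u(\zeta)-u(z)}{\zeta-z}\to u'(a)
  \qquad\text{as }\zeta,z\to a\text{ in }\cO,\ \zeta\ne z .
\end{equation}
The function $-1/u$ has the same property at $b$.

\begin{lemma}\label{inverse}
  For all small $\delta>0$, we have $\arg u>3\delta$ on
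  $\partial\Omega\setminus\gamma$, and every $t\in\overline S$ has
  exactly one preimage $\tau(t)\in\cO$ under $u$. The map $\tau$ is
  continuous on $\overline S$ and maps $S$ conformally into $\Omega$.
  In the positive orientation of $\partial\Omega$, the arc $\gamma$
  runs from $a$ to $b$.
\end{lemma}

\begin{proof}
  By (iii), each point of $[0,\infty]$ has exactly one preimage, and it
  lies on $\gamma$. So $\arg u$ is continuous and positive on
  $\partial\Omega\setminus\gamma$. By~\eqref{conformal} and its
  analogue at $b$, its limits at $a$ and $b$ are the interior angles of
  $\Omega$ there, which are positive. Hence $\arg u>3\delta$ on
  $\partial\Omega\setminus\gamma$ if $\delta$ is small.

  The connected set $\overline S\setminus[0,\infty]$ then misses
  $u(\partial\Omega)$. For $t$ in this set, the number of preimages of
  $t$, with multiplicity, is the index of the cycle
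  $\varphi_k(\partial\Omega)$ about $M^{-1}(t)$, and so does not depend
  on $t$. This cycle has index $0$ outside $\overline\D$. It runs once
  over the arc $\varphi_k(\gamma)$ and does not otherwise meet it. On
  crossing this arc into $\D$, the index therefore becomes $1$ if the
  arc is described counterclockwise, and $-1$ if not. A number of
  preimages cannot be negative, so the first case occurs. This gives
  the orientation of $\gamma$, and shows that $t$ has a single
  preimage, which is simple and lies in $\Omega$. Finally, $\tau$ is
  continuous because it is the inverse of a continuous bijection
  between compact sets.
\end{proof}

In particular, $\tau(R_\delta)$ is an arc in $\Omega$ running from $a$
to $b$. It is $C^1$ up to its endpoints, because $u'$ and $(-1/u)'$
have finite nonzero limits at $a$ and $b$ respectively.

\section{Proof of Theorem~\ref{compact}}\label{sec-compact}

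\begin{proof}[Proof of Theorem~\ref{compact}]
  Cut $\partial\Omega$ at a finite set $E$ into closed arcs
  $\gamma_1,\dots,\gamma_m$, each with distinct endpoints and each
  contained in some $J_{k(j)}$. Let $M_j$, $u_j$ and $\tau_j$ be the
  maps attached to $\gamma_j$ in Section~\ref{sec-lemmas}. Fix $\delta$
  so small that Lemma~\ref{inverse} holds for every $j$ and the open
  set
  \[
    \Omega'=\{z\in\Omega:\arg u_j(z)>\delta\text{ for all }j\}
  \]
  is not empty. Define
  \[
    F_k(f)=\sum_{j:\,k(j)=k}P(f\circ\tau_j)\circ M_j .
  \]
  By Lemmas~\ref{halfplane} and~\ref{inverse}, $F_k$ is bounded from
  $H^\infty(\Omega)$ to $H^\infty(\D)$ and takes $A$ into
  $A(\overline\D)$.

  We next write $K$ as an integral over the arcs
  $\Gamma_j=\tau_j(R_\delta)$. For $z\in\Omega'$, taking $\beta=\delta$
  and $t=u_j(\zeta)$ in~\eqref{defP} gives
  \begin{equation}\label{sumF}
    \sum_{k=1}^nF_k(f)(\varphi_k(z))
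    =\frac1{2\pi i}\sum_{j=1}^m\int_{\Gamma_j}
    \kappa_j(\zeta,z)f(\zeta)\,d\zeta,
  \end{equation}
  where
  \begin{equation}\label{kernel}
    \kappa_j(\zeta,z)=\frac{\sqrt{u_j(z)}}{\sqrt{u_j(\zeta)}}\,
    \frac{u_j'(\zeta)}{u_j(\zeta)-u_j(z)} .
  \end{equation}
  To represent $f$ in a matching form, choose for each $a\in E$ a short
  segment $[a,a^*]$ which meets $\cO$ only at $a$. Using principal
  branches, put
  \[
    \rho(z)=\prod_{a\in E}\Big(\frac{z-a}{z-a^*}\Big)^{1/2},\qquad
    \kappa_0(\zeta,z)=\frac{\rho(z)}{\rho(\zeta)}\,\frac1{\zeta-z}.
  \]
  Then $\rho\in A$, and $\rho^2$ is a rational function whose zeros are
  the points of $E$, all simple. Cauchy's formula for $f/\rho$ gives
  \begin{equation}\label{cauchy}
    f(z)=\frac1{2\pi i}\sum_{j=1}^m\int_{\Gamma_j}
    \kappa_0(\zeta,z)f(\zeta)\,d\zeta,\qquad z\in\Omega'.
  \end{equation}
  To justify this, note that the arcs $\tau_j(\overline{R}_\beta)$,
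  $0\le\beta\le\delta$, deform $\gamma_j$ into $\overline\Gamma_j$
  within $\cO\setminus\{z\}$, keeping the endpoints fixed. So the cycle
  $\sum_j\overline\Gamma_j$ has index $1$ about $z$ and index $0$
  outside $\cO$. Bypass each $a\in E$ along an arc of the circle
  $|\zeta-a|=\eps$ lying in $\Omega$. For small $\eps$ this gives a
  cycle in $\Omega$ with the same indices, to which Cauchy's formula
  applies. The circular arcs contribute $O(\sqrt\eps)$, and
  \eqref{cauchy} follows as $\eps\to0$.

  Let $\Gamma_j^\eps=\{\zeta\in\Gamma_j:\dist(\zeta,E)\ge\eps\}$, a
  compact subset of $\Omega$, and put
  \[
    K_\eps f(z)=\frac1{2\pi i}\sum_{j=1}^m\int_{\Gamma_j^\eps}
    (\kappa_0-\kappa_j)(\zeta,z)f(\zeta)\,d\zeta,\qquad z\in\cO .
  \]
  By Lemma~\ref{inverse}, if $\zeta\in\Gamma_j$ and $z\in\cO$, then
  $u_j(z)=u_j(\zeta)$ only for $z=\zeta$. There $\kappa_0$ and
  $\kappa_j$ have simple poles with the same residue. Hence
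  $\kappa_0-\kappa_j$ is continuous on $\Gamma_j^\eps\times\cO$ and
  analytic in $z\in\Omega$. By the Arzel\`a--Ascoli theorem,
  $K_\eps:H^\infty(\Omega)\to A$ is compact. The discarded pieces are
  controlled by the following claim, proved below.

  \begin{claim}
    If $a$ is either endpoint of $\gamma_j$, then
    \[
      \lim_{\eps\to0}\ \sup_{z\in\partial\Omega}\
      \int_{\Gamma_j\cap\{|\zeta-a|<\eps\}}
      |(\kappa_0-\kappa_j)(\zeta,z)|\,|d\zeta|=0 .
    \]
  \end{claim}

  The norm of a function in $A$ is attained on $\partial\Omega$, so the
  Claim shows that $\|K_\eps-K_{\eps'}\|\to0$ as $\eps,\eps'\to0$. Thus
  $K_\eps$ converges in norm to a compact operator
  $K_0:H^\infty(\Omega)\to A$. By~\eqref{sumF} and~\eqref{cauchy},
  $K_0f=Kf$ in $\Omega'$. Both functions are analytic in $\Omega$, so
  $K=K_0$.
\end{proof}

\begin{proof}[Proof of the Claim]
  If $z\in\partial\Omega$, then either $u_j(z)\in[0,\infty]$ or
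  $\arg u_j(z)>3\delta$. So~\eqref{basic} gives
  \begin{equation}\label{L1}
    \int_{\Gamma_j}|\kappa_j(\zeta,z)|\,|d\zeta|\le C_\delta,\qquad
    z\in\partial\Omega .
  \end{equation}
  The kernel~\eqref{kernel} is unchanged when $u_j$ is replaced by
  $-1/u_j$. Let $v$ be the one of these two functions which vanishes at
  $a$, and put $r=\sqrt v/\rho$. By~\eqref{conformal}, $r^2$ has a
  finite nonzero limit at $a$. So does $r$, because it is continuous on
  a connected punctured neighborhood of $a$ in $\cO$.
  Using~\eqref{conformal} again, we obtain
  \[
    \frac{\kappa_0(\zeta,z)}{\kappa_j(\zeta,z)}
    =\frac{r(\zeta)}{r(z)}\cdot
    \frac{v(\zeta)-v(z)}{v'(\zeta)(\zeta-z)}\to1
  \]
  as $\zeta\in\Gamma_j$ and $z\in\partial\Omega\setminus\{a\}$ tend to
  $a$. For $z=a$ both kernels vanish.

  Given $\eta>0$, we can therefore choose $\sigma>0$ so that
  $|\kappa_0-\kappa_j|\le\eta|\kappa_j|$ whenever $\zeta\in\Gamma_j$
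  and $z\in\partial\Omega$ are within $\sigma$ of $a$. If
  $|z-a|<\sigma$ and $\eps<\sigma$, the integral in the Claim is at
  most $\eta C_\delta$, by~\eqref{L1}. On the rest of $\partial\Omega$,
  both $z-a$ and $v(z)$ are bounded away from $0$. There both kernels
  are $O(|\zeta-a|^{-1/2})$ as $\zeta\to a$, uniformly in $z$, and the
  integral is $O(\sqrt\eps)$. Since $\eta$ is arbitrary, the Claim
  follows.
\end{proof}

\section{The proofs of Theorems~\ref{curve} and~\ref{extension}}
\label{sec-more}

We repeat the argument of Section~\ref{sec-main} with generalized
eigenvectors.

\begin{lemma}\label{local}
  If $g\in A$ and $g=f\circ\Phi$ in $\Omega$ for some analytic function
  $f$ on $\V$, then $g\in\AP$.
\end{lemma}

\begin{proof}
  Since $\AP$ is closed, it suffices to show that $\lambda(g)=0$ for
  all $\lambda\in N$. The space $N$ is the sum of the joint generalized
  eigenspaces of $T_1,\dots,T_n$. We may thus assume that there are
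  $w\in\C^n$ and $s\ge1$ with $(T_k-w_k)^s\lambda=0$ for all $k$. Then
  $\lambda$ vanishes on $\I(w,s)$ and on $\AP$, and it is enough to
  find a polynomial $G_0$ with $g-G_0\circ\Phi\in\I(w,s)$.

  We apply Lemma~\ref{ideals}. If $Z$ is empty, take $G_0=0$. If $Z$
  contains a boundary point $a$, take $G_0=g(a)$. In the remaining case
  $w\in\V$, and near $w$ the function $f$ is the restriction of an
  analytic function $G$ of $n$ variables. Grouping the terms of its
  Taylor series, write
  \[
    G(x)=G_0(x)+\sum_{k=1}^n(x_k-w_k)^sG_k(x),
  \]
  where $G_0$ is a polynomial and $G_1,\dots,G_n$ are analytic near
  $w$. Then $g-G_0\circ\Phi$ vanishes to order at least $\nu(a)$ at
  each $a\in Z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
  By definition, each element of $\HP$ is the pullback of a function
  \begin{equation}\label{tensor}
    \sum_{j=1}^l\prod_{k=1}^ng_{j,k}(x_k),\qquad
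    g_{j,k}\in H^\infty(\D).
  \end{equation}
  So $\HP\subset\Phi^*H^\infty(\V)$, and likewise
  $\AP\subset\Phi^*A(\overline\V)$. Lemma~\ref{local} gives
  $\Phi^*A(\overline\V)\subset\AP$. Now let $g\in\Phi^*H^\infty(\V)$.
  Since $g-Kg\in\HP$, we have $Kg\in A\cap\Phi^*H^\infty(\V)$. By
  Lemma~\ref{local}, $Kg\in\AP$, and hence $g\in\HP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
  We argue as in~\cite{DEY}. By Theorem~\ref{curve}, $\Phi^*$ is an
  isometry of $H^\infty(\V)$ onto $\HP$. So we need a bounded linear
  map $L:\HP\to\SA(\D^n)$ with $(Lg)\circ\Phi=g$; then
  $\mathcal E=L\Phi^*$. By von Neumann's inequality, the function
  $x\mapsto h(x_k)$ has Agler norm at most $\|h\|_\infty$ for
  $h\in H^\infty(\D)$. In particular, the functions~\eqref{tensor}
  belong to $\SA(\D^n)$.

  The space $Y=(I-K)H^\infty(\Omega)$ is closed, and $\HP=Y\oplus Y_0$
  with $Y_0$ finite dimensional. As $\ker(I-K)$ is finite dimensional,
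  there is a bounded linear map $B:Y\to H^\infty(\Omega)$ with
  $(I-K)Bg=g$. For $g\in Y$ put
  \[
    (Lg)(x)=\sum_{k=1}^nF_k(Bg)(x_k).
  \]
  Define $L$ on $Y_0$ by choosing, for each element of a basis, a
  function~\eqref{tensor} of which it is the pullback. This gives the
  required map. The same construction with $A$, $\AP$ and
  $A(\overline\D)$ in place of $H^\infty(\Omega)$, $\HP$ and
  $H^\infty(\D)$ gives extensions continuous on $\overline\D^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~R. Ahern and D.~N. Clark, \emph{Invariant subspaces and
  analytic continuation in several variables}, J. Math. Mech.
  \textbf{19} (1969/70), 963--969.

\bibitem{AB} S. Axler and P. Bourdon, \emph{Finite-codimensional
  invariant subspaces of Bergman spaces}, Trans. Amer. Math. Soc.
  \textbf{306} (1988), 805--817.

\bibitem{BBC} C. Badea, B. Beckermann and M. Crouzeix,
  \emph{Intersections of several disks of the Riemann sphere as
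  $K$-spectral sets}, Commun. Pure Appl. Anal. \textbf{8} (2009),
  37--54; arXiv:0807.3136.

\bibitem{DEY} M.~A. Dritschel, D. Est\'evez and D. Yakubovich,
  \emph{Traces of analytic uniform algebras on subvarieties and test
  collections}, J. London Math. Soc. (2) \textbf{95} (2017), 414--440;
  arXiv:1505.01838.

\bibitem{DEY2} M.~A. Dritschel, D. Est\'evez and D. Yakubovich,
  \emph{Tests for complete $K$-spectral sets}, J. Funct. Anal.
  \textbf{273} (2017), 984--1019; arXiv:1510.08350.

\bibitem{Gamelin68} T.~W. Gamelin, \emph{Embedding Riemann surfaces in
  maximal ideal spaces}, J. Funct. Anal. \textbf{2} (1968), 123--146.

\bibitem{Gamelin} T.~W. Gamelin, \emph{Uniform algebras},
  Prentice-Hall, 1969.

\bibitem{Gorin} E.~A. Gorin, \emph{Subalgebras of finite codimension},
  Mat. Zametki \textbf{6} (1969), 321--328.

\bibitem{HN} V.~P. Havin and A.~H. Nersessian, \emph{Bounded separation
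  of singularities of analytic functions}, Entire functions in modern
  analysis, Israel Math. Conf. Proc. \textbf{15} (2001), 149--171.

\bibitem{HNO} V.~P. Havin, A.~H. Nersessian and J. Ortega-Cerd\`a,
  \emph{Uniform estimates in the Poincar\'e--Aronszajn theorem on the
  separation of singularities of analytic functions}, J. Anal. Math.
  \textbf{101} (2007), 65--93; arXiv:math/0506131.

\bibitem{KW} N.~J. Kalton and L. Weis, \emph{The $H^\infty$-calculus
  and sums of closed operators}, Math. Ann. \textbf{321} (2001),
  319--345.

\bibitem{Musk} N.~I. Muskhelishvili, \emph{Singular integral
  equations}, Noordhoff, 1953.

\bibitem{Polyakov} P.~L. Polyakov, \emph{Extension of bounded
  holomorphic functions from an analytic curve in general position to a
  polydisk}, Funct. Anal. Appl. \textbf{17} (1983), 237--239.

\end{thebibliography}

\end{document}
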